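# Global late-time dynamics of Saez–Ballester-like chiral cosmologies with arbitrary kinetic signature: the Bianchi type I case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the future of all expanding Bianchi type I solutions with any number of scalar fields, a constant kinetic matrix of any signature, and any positive sum of exponential potentials and barotropic fluids. This class contains the Saez–Ballester-like models with power-law potentials. A function built from a relative entropy is monotone along every solution and leaves two possibilities. Either the solution isotropizes and converges to a single scaling state, given by a critical point of a quadratic form on a simplex, or its average scale factor grows as $t^{1/3}$ up to a logarithm. No integrability or genericity condition is needed. For nondegenerate couplings, the scaling attractors are exactly the positive local maxima of the quadratic form. We also obtain a sharp threshold for the isotropization of all solutions. In the two-field quintessence, phantom and quintom models, no solution approaches de Sitter space, whatever the mixed kinetic coupling.

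## I. Introduction

Cosmologies with several scalar fields can cross the phantom divide when the kinetic matrix has negative eigenvalues. The same property makes their evolution hard to control, because the Hubble rate need not decrease and the Friedmann constraint no longer bounds the field velocities.

One such family extends the Saez–Ballester theory [3] to two fields with kinetic matrix $m^{ab}/(\psi_a\psi_b)$ and potential

$$V=V_1\psi_1^{-\lambda_1}+V_2\psi_2^{-\lambda_2}.\tag{1}$$

In the variables $\phi_a=\ln\psi_a$ the kinetic matrix is constant and the potential is a sum of exponentials. Socorro, Gil-Ocaranza and Pérez [1] integrated the Bianchi type I equations for the two values of $m^{12}$ that decouple them. They reported a de Sitter attractor common to six branches, with the observables computed in the gauge time. In a later study of the isotropic case [2] they used cosmic time and found that their representative solutions do not approach de Sitter space. That study keeps the restriction on $m^{12}$ and does not claim an exhaustive classification.

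For canonical fields much more is known. The scaling solutions of multi-exponential potentials and their linear stability were studied in [4–6]. Shiu, Tonioni and Tran [7,8] proved convergence for arbitrary initial data to an attractor fixed by the convex hull of the exponents. Their setting has positive kinetic energy. For indefinite kinetic matrices there are phase-space analyses of particular two-field models [9–12]. Among them, Saridakis and Weller [10] showed that a mixed kinetic term allows several stable states to coexist. To our knowledge, no convergence theorem covers an arbitrary signature and an arbitrary number of exponentials.

The purpose of this work is to prove such a theorem. It excludes limit cycles and chaotic attractors of the scaling regime in the whole class. We also identify the states reached by generic data and decide when anisotropy survives.

Section II presents the model, and Section III constructs the monotone function. Sections IV and V treat its two possible signs and lead to Theorem 1. Section VI selects the attractors (Theorem 2), and Section VII gives the isotropization threshold (Theorem 3). Section VIII applies the results to the model (1). Sections IX and X contain a discussion and final remarks.

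## II. Chiral cosmology with an arbitrary kinetic matrix

In units with Einstein–Hilbert term $R/2$, let the scalar fields have kinetic term $-\frac12G_{ab}\nabla_\mu\phi^a\nabla^\mu\phi^b$. The matrix $G$ is constant, symmetric and invertible, with any signature. The line element is

$$ds^2=-dt^2+a^2\left(m_1^2dx^2+m_2^2dy^2+m_3^2dz^2\right),\qquad m_1m_2m_3=1 .$$

We allow $n\ge1$ sources with densities

$$\rho_i=\rho_{i0}\,a^{-6(1-c_i)}e^{-\alpha_i\cdot\phi},\qquad \rho_{i0}>0,\quad c_i>0,$$

and pressures $(1-2c_i)\rho_i$. A term of the potential has $c_i=1$. Dust has $c_i=1/2$ and radiation has $c_i=1/3$. The covectors $\alpha_i$ are arbitrary and may vanish or be linearly dependent.

With $H=\dot a/a$, the field equations are

$$
\begin{gathered}
3H^2=\tfrac12G(\dot\phi,\dot\phi)+\sum_i\rho_i+\sigma^2,\qquad \dot H+3H^2=\sum_ic_i\rho_i,\\
\ddot\phi+3H\dot\phi=\sum_i\rho_i\,G^{-1}\alpha_i,\qquad \frac{\dot m_k}{m_k}=\frac{n_k}{a^3}.
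\end{gathered}\tag{2}
$$

Here the $n_k$ are constants with zero sum, $\sigma^2=\sigma_0^2/a^6$, and $\sigma_0^2=\frac12\sum n_k^2$. The flat FLRW case is $\sigma_0=0$. We call a solution *expanding* if $H>0$ at the initial time. We write

$$\epsilon=-\dot H/H^2,\qquad q=\epsilon-1,\qquad w_{\rm eff}=\tfrac23\epsilon-1 .$$

Introduce the harmonic time $d\tau=dt/a^3$, which is proportional to the gauge time of [1], and set

$$u=\ln a,\qquad h=u_\tau=a^3H,\qquad x_i=e^{\xi_i}=a^6\rho_i,\qquad S=\sum_ix_i .$$

Equations (2) become

$$h_\tau=c\cdot x,\qquad \phi_{\tau\tau}=\sum_ix_iG^{-1}\alpha_i,\qquad \sigma_0^2=3h^2-\tfrac12G(\phi_\tau,\phi_\tau)-S.\tag{3}$$

In particular $h$ increases, so an expanding solution keeps expanding. Since $\xi_i=6c_iu-\alpha_i\cdot\phi+\ln\rho_{i0}$, we obtain the familiar Toda-like form [13]

$$\xi_{\tau\tau}=Ax,\qquad A_{ij}=6c_ic_j-M_{ij},\qquad M_{ij}=\alpha_i\cdot G^{-1}\alpha_j .\tag{4}$$

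A point $z^*$ of the simplex $\{z_i\ge0,\ \sum z_i=1\}$ will be called **critical with value $\mu$** if

$$(Az^*)_i\le\mu\ \text{ for all } i,\qquad\text{with equality whenever } z_i^*>0.\tag{5}$$

These are the first-order conditions for a maximum of $z^TAz$ on the simplex, and $\mu=z^{*T}Az^*$.

## III. A monotone function and the resulting dynamics

Fix an expanding solution on its maximal interval $0\le\tau<\tau_+$. Below, $C$ denotes positive constants that may depend on this solution. Define

$$\pi_i=1+\int_0^\tau x_i\,d\tau,\qquad P=\sum_i\pi_i .$$

Integrating (4) gives $\xi_\tau=A\pi+b$ with a constant vector $b$. Because $A$ is symmetric and $S_\tau=x\cdot\xi_\tau$, there is a constant $e_0$ such that

$$S=\tfrac12\pi^TA\pi+b\cdot\pi+e_0 .$$

Equations (3) also give

$$h=c\cdot\pi+\text{const},\qquad \phi_\tau=\sum_i\pi_iG^{-1}\alpha_i+\text{const}.\tag{6}$$

Since $h(0)>0$ and all $c_i>0$, the ratio $h/P$ stays between two positive constants. The time $\theta=\int_0^\tau P\,d\tau$ is therefore comparable to the number of e-folds $u-u(0)$.

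Now set

$$z=\frac{\pi}{P},\qquad p=\frac{x}{S},\qquad Y=\frac{S}{P^2},\qquad y=\frac{x}{P^2}=Yp .$$

Both $p$ and $z$ lie in the interior of the simplex. The vector $p$ gives the present shares of the sources, and $z$ gives their accumulated shares. With a prime for $d/d\theta$,

$$P'=YP,\qquad z'=y-Yz=Y(p-z),\qquad (\ln y_i)'=(Az)_i-2Y+\frac{b_i}{P},\tag{7}$$

$$2Y=z^TAz+\frac{2\,b\cdot z}{P}+\frac{2e_0}{P^2}.\tag{8}$$

Hence $Y$, $(\ln y_i)'$ and $(\ln Y)'$ are bounded. If $\theta$ remained bounded, then $\tau$, $P$ and all variables in (3) would remain bounded, and the solution could be continued. Thus $\theta\to\infty$ and $a\to\infty$.

We use the relative entropy $D(z\|p)=\sum z_i\ln(z_i/p_i)$, which satisfies Pinsker's inequality $\|z-p\|_1^2\le2D(z\|p)$. Write

$$D=D(z\|p),\qquad J=D(z\|p)+D(p\|z)\ge D\ge0,$$

and define

$$W=\sum_iz_i\ln\frac{y_i}{z_i}=\ln Y-D .$$

Using $\sum z_i'=0$, we have $W'=\sum z_i'\ln(y_i/z_i)+\sum z_i(\ln y_i)'$. By (7), the first sum is $Y\sum(p_i-z_i)\ln(p_i/z_i)=YJ$. In the second sum, the indefinite term $z^TAz$ cancels against $2Y$ by (8). Therefore

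$$W'=YJ-\frac{b\cdot z}{P}-\frac{2e_0}{P^2}\ \ge\ YJ-\frac{C_0}{P},\qquad C_0=1+\max_i|b_i|+2|e_0| .\tag{9}$$

The error term can be absorbed. Since $e^W\le Y$ and $(1/P)'=-Y/P$, the function

$$\mathcal E=e^W-\frac{C_0}{P}\qquad\text{satisfies}\qquad \mathcal E'\ \ge\ e^WYJ+\frac{C_0}{P}\left(Y-e^W\right)\ \ge\ e^WYJ\ \ge0 .\tag{10}$$

No property of $A$ other than symmetry has been used. Either $\mathcal E$ becomes positive and stays positive, or $\mathcal E\le0$ for all time.

Equations (7) resemble accelerated mirror descent, where relative entropies also enter Lyapunov functions [14]. Here the quadratic form is indefinite, and the averaging rate $Y$ is a dynamical variable that may tend to zero.

## IV. Scaling solutions, $\mathcal E>0$

Assume $\mathcal E(\theta_0)=Y_0>0$, and consider $\theta\ge\theta_0$.

### 1. Convergence of the rate

We have $Y\ge e^W\ge\mathcal E\ge Y_0$. Thus $P$ grows exponentially and $\tau_+=\int d\theta/P<\infty$. The function $\mathcal E\le Y$ is bounded, so it increases to a limit $Y_*>0$, and $e^W\to Y_*$.

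By (10), $\mathcal E'\ge Y_0^2D$, so $D$ is integrable. By (9), $D'=(\ln Y)'-W'$ is bounded above. A nonnegative integrable function whose derivative is bounded above tends to zero. Hence

$$D\to0,\qquad p-z\to0,\qquad Y\to Y_* .$$

Moreover, $Y-e^W=Y(1-e^{-D})\le YD$ and $e^W\le Y_*+C_0/P$. It follows that

$$Y-Y_*\le YD+C_0/P,\tag{11}$$

and the right-hand side is integrable.

### 2. Limit points

Let $z(\theta_k)\to z^*$ along a sequence $\theta_k\to\infty$. Put $\mu=2Y_*$ and $g_i=(Az^*)_i-\mu$.

Since $z'\to0$, we have $z\to z^*$ and $y\to Y_*z^*$ uniformly on the intervals $[\theta_k,\theta_k+1]$. Integrating the last equation of (7) over these intervals gives $g_i=0$ whenever $z_i^*>0$.

### 3. Uniqueness of the limit

The critical points may form a continuum, so convergence needs a further argument. We adapt the one used by Losert and Akin for the replicator equation [15]. Let $F=\sum z_i^*\ln y_i$. The symmetry of $A$ and (11) give

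$$F'=g\cdot z+2(Y_*-Y)+\frac{b\cdot z^*}{P}\ \ge\ g\cdot z-f,\qquad f=2YD+\frac{3C_0}{P},\tag{12}$$

where $f$ is integrable.

Let $I=\{j:g_j<0\}$. Note that $z_j^*=0$ for $j\in I$. By (7) there are $r,\kappa>0$ such that, at late times, $\|z-z^*\|_1\le r$ implies $y_j'\le-\kappa y_j$ for all $j\in I$.

Consider an interval $[\theta_k,\theta]$ on which $\|z-z^*\|_1\le r$. From $z_j'=y_j-Yz_j$ we obtain

$$Y_0\int_{\theta_k}^{\theta}z_j\ \le\ z_j(\theta_k)+\int_{\theta_k}^\theta y_j\ \le\ z_j(\theta_k)+\frac{y_j(\theta_k)}{\kappa},\qquad j\in I .$$

The right-hand side tends to zero as $k\to\infty$. Integrating (12) then gives $F(\theta)\ge F(\theta_k)-\delta_k$, where $\delta_k\to0$ does not depend on $\theta$.

Now use the identity

$$D(z^*\|p)=\ln Y+\sum_i z_i^*\ln z_i^*-F .$$

Since $Y$ converges and $p(\theta_k)\to z^*$, we get $D(z^*\|p(\theta))\le\delta_k'$ on the interval, with $\delta'_k\to0$. Pinsker's inequality and $p-z\to0$ give $\|z(\theta)-z^*\|_1\le\delta_k''$, with $\delta''_k\to0$.

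For large $k$ we have $\delta_k''<r$, so $z$ can never reach the boundary of the ball of radius $r$. The bound therefore holds for all $\theta\ge\theta_k$, and $z,p\to z^*$.

Finally, $g_j>0$ would force $y_j\to\infty$, which is impossible. Thus $z^*$ is critical with value $\mu>0$.

### 4. Cosmological quantities

By (6), $h/P\to c\cdot z^*$. Since $\epsilon=3-c\cdot x/h^2$, we find

$$\epsilon\to\epsilon_*=3-\frac{\mu}{2\,c\cdot z^*},\qquad \frac{\rho_i}{3H^2}\to\frac{\mu z_i^*}{6(c\cdot z^*)^2},\qquad \frac{d\phi}{d\ln a}\to\frac{\sum_i z_i^*G^{-1}\alpha_i}{c\cdot z^*}.\tag{13}$$

Also $\sigma^2/H^2=\sigma_0^2/h^2\to0$. The functions $m_k\propto e^{n_k\tau}$ converge because $\tau_+<\infty$.

The relation $d(1/H)/dt=\epsilon$ gives the behavior in cosmic time. For $\epsilon_*>0$, we have $t\to\infty$ and $tH\to1/\epsilon_*$. For $\epsilon_*<0$, there is a big rip at a finite time $t_*$, with $(t_*-t)H\to1/|\epsilon_*|$.

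## V. Kasner-like solutions, $\mathcal E\le0$

Assume now that $e^W\le C_0/P$ for all $\theta$.

### 1. Growth of the volume

Define

$$L=\sum_i\pi_i\ln\frac{x_i}{\pi_i}=P\,(W+\ln P).$$

The assumption says that $L\le P\ln C_0$. From (9) and $W+J\ge\ln Y$,

$$L'\ \ge\ P'(W+J+\ln P)-C_0\ \ge\ P'\ln P'-C_0\ \ge\ (1+\ln C_0)P'-2C_0 .$$

The last step bounds the convex function $s\ln s$ by its tangent at $s=C_0$. Integrating and comparing with the upper bound on $L$ yields

$$P\le2C_0\theta+C,\qquad L\ge-2C_0\theta-C .\tag{14}$$

Therefore $\tau_+=\infty$, and $h(0)\le h\le C\ln a$ at late times. Since $dt=a^3du/h$,

$$\frac{a^3}{C\ln a}\le t\le Ca^3\qquad\text{at late times}.\tag{15}$$

### 2. Bounded $P$

In this case $\pi$ converges. By (6), $h\to h_\infty>0$ and $d\phi/d\ln a$ has a limit $w$. The function $Y=(\ln P)'$ is integrable and has bounded derivative, so $Y\to0$ and $S\to0$. Hence

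$$\epsilon\to3,\qquad \frac{\rho_i}{H^2}\to0,\qquad \frac{\sigma^2}{H^2}\to3-\tfrac12G(w,w),\qquad \frac{\ln(am_k)}{\ln t}\to\frac13\Big(1+\frac{n_k}{h_\infty}\Big).\tag{16}$$

This is the Kasner regime with free scalar fields. The limit $6c_i-\alpha_i\cdot w$ of $d\xi_i/du$ cannot be positive, because $x_i\to0$. Thus

$$G(w,w)\le6,\qquad \alpha_i\cdot w\ge6c_i\ \text{ for all } i.\tag{17}$$

### 3. Unbounded $P$

We show that this case requires a critical point of value zero. Let $\bar z(\theta)=\theta^{-1}\int_0^\theta z$. From $\xi'=Az+b/P$ and $P\to\infty$,

$$\xi(\theta)/\theta=A\bar z(\theta)+o(1).$$

By (14) and the mean value theorem, there are times $\theta_k\in[k,2k]$ with $P'(\theta_k)\le C$. At these times $S=PP'\le C\theta_k$. Each term of $L$ is at most $x_i$, so

$$\pi_j\ln(x_j/\pi_j)\ge L-S\ge-C\theta_k .$$

Since $\pi_j\ge1$, we obtain

$$-\frac{C}{\pi_j(\theta_k)}\le\frac{\xi_j(\theta_k)}{\theta_k}\le\frac{\ln(C\theta_k)}{\theta_k}.$$

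Let $z^*$ be a limit point of $\bar z(\theta_k)$. Then $(Az^*)_j\le0$ for all $j$, with equality if $\pi_j\to\infty$. If $\pi_j$ is bounded, then $z_j\to0$ and so $z_j^*=0$. Hence $z^*$ is critical with value zero.

The vector $w=\sum z_i^*G^{-1}\alpha_i/(c\cdot z^*)$ then satisfies

$$\alpha_i\cdot w=6c_i-\frac{(Az^*)_i}{c\cdot z^*}\ge6c_i,\qquad G(w,w)=6 .$$

So (17) has a solution in this case too. Sections III–V prove the following result.

> **Theorem 1.** For all parameter values, every expanding solution of (2) has $a\to\infty$ and is of exactly one of two types.
>
> **Scaling type** ($\tau_+<\infty$). The shares $\rho_i/\sum_j\rho_j$ converge to a single critical point $z^*$ with value $\mu>0$. The limits (13) hold, $\sigma/H\to0$, and the $m_k$ converge.
>
> **Kasner-like type** ($\tau_+=\infty$). The bounds (15) hold, so $\ln a/\ln t\to1/3$. This type can occur only if (17) has a solution. If no critical point has value zero, the limits (16) hold.

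## VI. Selection of the attractors

To see which critical points are reached by typical data, we use the McGehee-type variables [16] $p$ and $v=\xi_\tau/\sqrt S$, with time $ds=\sqrt S\,d\tau$. They obey the autonomous system

$$\frac{dp_i}{ds}=p_i(v_i-p\cdot v),\qquad \frac{dv}{ds}=Ap-\tfrac12(p\cdot v)\,v,\tag{18}$$

which we consider on the hyperplane $\sum p_i=1$. Along a scaling solution, $s\to\infty$ and $(p,v)$ tends to the equilibrium $(z^*,v^*)$, where $v^*=\sqrt{2/\mu}\,Az^*$.

Let $B$ be the support of $z^*$, and let $T_B$ be the space of vectors supported in $B$ with zero sum. On $B$, all components of $v^*$ equal $\nu=\sqrt{2\mu}$.

### 1. Linearization

For $j\notin B$, the variation $\delta p_j$ evolves on its own, with eigenvalue $\sqrt{2/\mu}\,[(Az^*)_j-\mu]$. On the invariant subspace $\delta p\in T_B$,

$$\frac{d\,\delta p}{ds}=\Gamma\,\delta v,\qquad \frac{d\,\delta v}{ds}=A\,\delta p-\frac\nu2\,\delta v-\frac12(z^*\!\cdot\delta v)\,v^*,$$

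where $\Gamma=\mathrm{diag}(z^*)-z^*z^{*T}$. Since $\Gamma v^*=0$,

$$\frac{d^2\delta p}{ds^2}+\frac\nu2\frac{d\,\delta p}{ds}=\Gamma A\,\delta p .\tag{19}$$

The remaining modes have $\delta p=\Gamma\delta v=0$, and their eigenvalues are $-\nu/2$ or $-\nu$.

For the inner product $\langle\zeta,\chi\rangle=\sum_{i\in B}\zeta_i\chi_i/z_i^*$ on $T_B$, one has $\langle\zeta,\Gamma A\chi\rangle=\zeta^TA\chi$. Thus $\Gamma A$ has real eigenvalues $\kappa$ on $T_B$, and their signs give the signature of $A$ on $T_B$. Each $\kappa$ contributes the two roots of $r^2+\frac\nu2r-\kappa=0$.

### 2. Unstable critical points

Suppose $\Gamma A\zeta=\kappa\zeta$ with $\kappa>0$ and $0\neq\zeta\in T_B$. By (19), the perturbation $(\delta p,\delta v)=(0,A\zeta)$ grows exponentially. It therefore lies outside the center-stable subspace.

We apply the center-stable manifold theorem [17], as in saddle-avoidance arguments in optimization [18]. It provides a neighborhood $\mathcal O$ of the equilibrium and an embedded $C^1$ submanifold $\mathcal W$ tangent to the center-stable subspace. Every point whose forward orbit stays in $\mathcal O$ belongs to $\mathcal W$.

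The physical states $(u,\phi,h,\phi_\tau)$ may map onto a lower-dimensional subset of the $(p,v)$ space, so transversality must be checked. Consider the vector field $X$ on states that fixes $u,\phi$ and acts by

$$\delta(h,\phi_\tau)=\sqrt S\,\Big(c\cdot\zeta,\ \sum_i\zeta_iG^{-1}\alpha_i\Big)-\tfrac12(\zeta\cdot v)\,(h,\phi_\tau).$$

Equation (3) gives $X(\sigma_0^2)=-(\zeta\cdot v)\sigma_0^2$, so $X$ is tangent to the FLRW hypersurface. Its image in the $(p,v)$ space is

$$\big(0,\ A\zeta-\tfrac12(\zeta\cdot v)v\big),$$

which equals $(0,A\zeta)$ at the equilibrium.

After shrinking $\mathcal O$, this image is nowhere tangent to $\mathcal W$. Each integral curve of $X$ then meets the preimage of $\mathcal W$ in isolated points. By Fubini's theorem that preimage has measure zero, both among Bianchi type I states and within the FLRW hypersurface.

Countably many neighborhoods $\mathcal O$ cover all equilibria with some $\kappa>0$. A solution converging to one of them lies in one of the corresponding preimages at some rational time $\tau$. Evolution for a fixed time is a local diffeomorphism that preserves $\sigma_0^2$. The initial data of all these solutions therefore form a null set.

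### 3. Stable critical points

Suppose that $\mu>0$, that (5) is strict for all $j\notin B$, and that $A$ is negative definite on $T_B$. Then all eigenvalues have negative real part, and the equilibrium is a sink. We check that physical data enter its basin.

The matrix $A$ is negative on $T_B$ and positive on $z^*$, and these two subspaces are $A$-orthogonal. So the block $A_{BB}$ is invertible. A displacement of $(u,\phi)$ by $(c\cdot\omega,\sum\omega_iG^{-1}\alpha_i)$ changes $\xi$ by $A\omega$. We can therefore arrange $x_i=z_i^*$ on $B$. A further displacement with $\omega=Rz^*$ makes $p\to z^*$ as $R\to\infty$.

Choose the velocities

$$(h,\phi_\tau)=\sqrt{2S/\mu}\,\Big(c\cdot z^*,\ \sum_iz_i^*G^{-1}\alpha_i\Big).$$

Then $h>0$, $v=v^*$ and $\sigma_0=0$. For large $R$, these data and all nearby data lie in the basin. Along their solutions $d\ln S/ds\to\nu>0$, so $\tau_+<\infty$. They are thus of scaling type with limit $z^*$. We have proved:

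> **Theorem 2.** Both among Bianchi type I data and among flat FLRW data:
>
> (a) Outside a set of measure zero, the limit $z^*$ of a scaling solution satisfies $\zeta^TA\zeta\le0$ for all $\zeta\in T_B$.
>
> (b) A critical point with $\mu>0$, with strict inequalities in (5) off $B$, and with $A$ negative definite on $T_B$ attracts a nonempty open set of data.

Call the couplings *nondegenerate* if, at every critical point with $\mu>0$, the inequalities off $B$ are strict and $A$ is nonsingular on $T_B$. In that case the points in (b) are exactly the local maxima of $z^TAz$ with positive value. Together they attract almost all scaling solutions.

## VII. Directional anisotropy

Wald's no-hair theorem [19] assumes energy conditions that fail here. Negative kinetic energy can balance the shear, as is known for a massless phantom field [20]. The quantity that decides the outcome is

$$\gamma=\inf\{\,G(w,w):\ \alpha_i\cdot w\ge6c_i\ \text{ for all } i\,\},$$

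with $\gamma=+\infty$ if the set is empty. If $\gamma>6$, then (17) has no solution and Theorem 1 excludes the Kasner-like type.

Suppose $\gamma<6$. After a slight rescaling, there are $w$ and $\delta>0$ with $G(w,w)<6$ and $\alpha_i\cdot w\ge6c_i+2\delta$. Take the data

$$(u,\phi)=R\,(1,w),\qquad (h,\phi_\tau)=(1,w).$$

Then $S(0)=O(e^{-2\delta R})$, so $\sigma_0^2>0$ for large $R$. Initially all $\xi_{i,\tau}\le-2\delta$.

As long as all $\xi_{i,\tau}\le-\delta$, we have $\int S\,d\tau\le S(0)/\delta$. By (4), each $\xi_{i,\tau}$ then changes by at most $\max|A_{ij}|\,S(0)/\delta$. This is less than $\delta/2$ for large $R$, so the inequalities hold for all time. Thus $P$ is bounded and $\sigma^2/H^2\to\sigma_0^2/h_\infty^2>0$. The same estimates hold for nearby data.

> **Theorem 3.** If $\gamma>6$, every expanding solution is of scaling type and isotropizes. If $\gamma<6$, a nonempty open set of data gives Kasner-like solutions for which $\sigma/H$ has a positive limit.

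A source with $\alpha_i=0$ makes $\gamma=+\infty$. Any amount of uncoupled dust or radiation, or a positive cosmological constant, therefore isotropizes every expanding solution, however many phantom fields are present.

## VIII. Comparative analysis of the two-field model

### A. Arbitrary mixed coupling

The minisuperspace Lagrangian of [1] corresponds to $G=m/2$, $\rho_{i0}=V_i/2$, $c_i=1$ and $\alpha_i\cdot\phi=\lambda_i\phi_i$, with $\lambda_i>0$. With $\Delta=\det m\neq0$,

$$M=\frac2\Delta\begin{pmatrix}\lambda_1^2m^{22}&-\lambda_1\lambda_2m^{12}\\-\lambda_1\lambda_2m^{12}&\lambda_2^2m^{11}\end{pmatrix}.$$

On the simplex $z^TAz=6-z^TMz$, so $\epsilon_*=\frac12z^{*T}Mz^*$. Solving (5) gives at most three critical points:

$$
\begin{aligned}
\epsilon_1&=\lambda_1^2m^{22}/\Delta, &&\text{if } M_{11}\le M_{12},\\
\epsilon_2&=\lambda_2^2m^{11}/\Delta, &&\text{if } M_{22}\le M_{12},\\
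\epsilon_{12}&=\Big(\frac{m^{11}}{\lambda_1^2}+\frac{2m^{12}}{\lambda_1\lambda_2}+\frac{m^{22}}{\lambda_2^2}\Big)^{-1}, &&\text{if } (M_{11}-M_{12})(M_{22}-M_{12})>0 .
\end{aligned}\tag{20}
$$

Only those with $\epsilon<3$ are scaling states. Among these, the first two are attractors when their inequalities are strict. The mixed state is an attractor if $M_{12}<\min_i M_{ii}$, and a saddle if $M_{12}>\max_i M_{ii}$.

If $m^{11}m^{22}\ne0$, none of the values (20) vanishes. Scaling solutions then have $H\to0$ or $H\to\infty$, and Kasner-like solutions have $H\to0$. Hence:

> **Corollary.** In the quintessence, phantom and quintom sectors ($m^{11},m^{22}=\pm1$), no expanding solution approaches de Sitter space. This holds for all $\lambda_i>0$ and all $m^{12}$ with $\Delta\neq0$.

### B. The six integrable branches

The decoupling condition of [1] is $A_{12}=0$. Then $A=\mathrm{diag}(6-2\epsilon_1,\,6-2\epsilon_2)$. For the exponents $\lambda_1=2$, $\lambda_2=4$ used there, $A$ is invertible on all six branches. Zero is then not a critical value, so every Kasner-like solution obeys (16).

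On the Quintessence$-$ branch $A$ is negative definite, so there is no scaling state. On the Quintessence$+$ branch $\gamma=153/8>6$. On the other four branches $m^{22}=-1$, which gives $\gamma=-\infty$. Table I lists all possible futures.

**Table I.** Futures of the expanding Bianchi type I solutions for $\lambda_1=2$, $\lambda_2=4$. Negative $\epsilon_*$ means a big rip.

| Branch | $m^{12}$ | Attractors, $\epsilon_*$ | Saddle, $\epsilon_*$ | Kasner solutions |
|---|---|---|---|---|
| Quintessence $-$ | $-1/3$ | none | none | all data |
| Quintessence $+$ | $3$ | $-1/2$ and $-2$ | $16/17$ | none |
| Phantom $-$ | $-1/3$ | $-9/2$ and $-18$ | $-48/19$ | occur on an open set |
| Phantom $+$ | $3$ | $1/2$ and $2$ | $16/7$ | occur on an open set |
| Quintom $-$ | $(4-\sqrt7)/3$ | $-2(4+\sqrt7)$ | none | occur on an open set |
| Quintom $+$ | $(4+\sqrt7)/3$ | $(4-\sqrt7)/2$ and $-2(4-\sqrt7)$ | $48/(25+4\sqrt7)$ | occur on an open set |

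The limits $q\to-1/17$ and $q\to9/7$ found in [2] for the Quintessence$+$ and Phantom$+$ representatives agree with the saddle column. By Theorem 2, only a null set of data reaches these limits. In particular, almost every expanding Quintessence$+$ solution ends in a big rip.

As noted in [2], exponential growth in the gauge time means $a\propto t^{1/3}$ in cosmic time. This accounts for the de Sitter behavior reported in [1].

## IX. Discussion

For positive definite $G$ and $c_i=1$, the form $z^TMz$ is convex. All critical points then give the shortest vector $\alpha_*$ in the convex hull of the exponents, and $\gamma=36/|\alpha_*|^2$. For $|\alpha_*|^2<6$, Theorems 1 and 3 reduce to the known result $\epsilon\to|\alpha_*|^2/2$ [7,8]. With an indefinite kinetic matrix, convergence survives but uniqueness of the attractor is lost.

The number of attractors can be exponentially large. Any symmetric $M$ is realized with $2n$ fields by taking $G^{-1}=\left(\begin{smallmatrix}M&I\\ I&0\end{smallmatrix}\right)$ and letting the $\alpha_i$ be the first $n$ coordinate covectors. Following Bomze's form of the Motzkin–Straus construction [21], let $A$ be the adjacency matrix of a graph plus $I/2$.

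The uniform vector on a maximal clique of size $k$ has $\mu=1-1/(2k)$. Off the clique, $(Az^*)_j\le1-1/k<\mu$, and on $T_B$ the form equals $-|\zeta|^2/2$. By Theorem 2(b), every maximal clique gives an attractor. A complete multipartite graph with parts of size three thus gives $3^{n/3}$ attractors.

## X. Final remarks

The monotone function (10) determines the future of the whole class without integrating the field equations. Each expanding solution either settles on one isotropic scaling state or follows the Kasner volume law up to a logarithm. The scaling states, their stability and the survival of anisotropy are all fixed by quadratic problems in the couplings.

Two borderline questions remain open. When zero is a critical value, we have proved only (15) for Kasner-like solutions, and not the pointwise limits (16). Theorem 3 also leaves the case $\gamma=6$ undecided. All results concern homogeneous classical solutions with positive sources, and they do not address inhomogeneous or quantum instabilities of ghost fields.
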